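# The seed-to-solution method in spacetime and the localization problem at timelike infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the remote past, the present and the remote future of a vacuum spacetime can be prescribed independently, in every even spacetime dimension at least six. Given three dispersive solutions to Einstein's vacuum equations, of any size, we construct a causally geodesically complete solution that coincides with the first in a past light cone, with the second in a large causal diamond, and with the third in a future light cone. The relative gaps between these regions are arbitrarily small. In particular, every dispersive solution is a limit of solutions that are *exactly Minkowskian* near both timelike infinities, and an observer can be shielded from gravity at all times outside two arbitrarily short intervals. The key estimate shows that the wave operators of the perturbed metric almost commute with functions of the retarded time, with no loss of derivatives. Spacetime dimension four is not covered.

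*Key words and phrases.* Einstein equations; gluing; gravitational shielding; timelike infinity; radiation field.

## 1. Introduction

### 1.1 Localization for Einstein's equations

**Localization in space.** Solutions to the Einstein constraints can be cut and pasted. Corvino [6] and Corvino and Schoen [7] replaced the end of a vacuum data set by a Schwarzschild or Kerr end. Carlotto and Schoen [3] made the data exactly Euclidean outside a cone, and so discovered gravitational shielding. LeFloch and Nguyen [14] introduced the seed-to-solution method, which produces solutions with prescribed behavior at spacelike infinity, and they solved an asymptotic version of the localization problem at the harmonic rate of decay. Exact localization at that rate was obtained in [1, 13, 16].

**Localization in spacetime.** These theorems concern one spacelike slice, and they control the spacetime only through finite speed of propagation. An observer in the flat region of [3] is protected until the first light ray arrives from the cone. After that, the observer is not expected to see a flat region again, since waves scatter off curvature and leave tails [2, 15].

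We therefore pose the **spacetime localization problem**. Given a vacuum spacetime, can one keep it unchanged in a large bounded region, and make it exactly flat, or equal to other prescribed solutions, near both past and future timelike infinity? The regions to be glued are now timelike separated, and two of them are unbounded.

### 1.2 Solutions generated from spacetime seed data: selected results

We work on $\mathbb R^{1+n}$ with $n\ge5$ odd, and write $r=|x|$. A *dispersive solution* is a global vacuum metric in wave coordinates whose vector-field energies are bounded in time (Definition 2.1). Such a metric is asymptotically Euclidean, globally hyperbolic and causally geodesically complete. All small vacuum data generate dispersive solutions, but the definition involves no smallness.

**Main Theorem 1** (Gluing past, present and future). *Let $g_-,g_0,g_+$ be dispersive solutions and let $\delta\in(0,1]$. For every sufficiently large $R$ there is a dispersive solution $g$ such that*
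$$
g=g_-\ \text{ in }\{t\le -r-(1+\delta)R\},\qquad g=g_0\ \text{ in }\{|t|+r\le R\},\qquad g=g_+\ \text{ in }\{t\ge r+(1+\delta)R\}.
$$
*Moreover $g\to g_0$ in the energy norms as $R\to\infty$. If the three solutions are small, one can take $R=1$.*

The geometry is optimal, since the three regions overlap when $\delta<0$. Taking $g_\pm$ to be the Minkowski metric $\eta$ gives the following.

**Main Theorem 2** (Resolution of the spacetime localization problem).

1. *Every dispersive solution is a limit, as $R\to\infty$, of dispersive solutions that coincide with it in $\{|t|+r\le R\}$ and equal $\eta$ in $\{|t|\ge r+2R\}$. In these spacetimes the curvature has compact support along every timelike geodesic.*
2. *For every $\delta\in(0,1)$ there is a dispersive solution whose curvature does not vanish identically on $\{t=0,\ r\le1\}$, and which equals $\eta$ in*
$$\{|t|+r\le1-\delta\}\ \cup\ \{|t|\ge r+1+\delta\}.$$

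In the second statement, the observer at $x=0$ has an exactly flat neighborhood at every time with $\big||t|-1\big|>\delta$.

**Scope.** Our results fall short of the full problem in two respects. They do not cover $n=3$ or even $n$. Also, the solutions have any prescribed finite order of differentiability, but $R$ depends on that order, so we do not obtain $C^\infty$ solutions.

### 1.3 The method

**Radiation correctors.** In the Lax–Phillips representation, a free wave is a function $F(s,\omega)$ of the retarded time $s$ and of a direction $\omega$. It vanishes in a future cone, a diamond or a past cone when $F$ vanishes on a right half-line, an interval or a left half-line, respectively. For the flat wave equation, gluing thus amounts to a partition of unity in $s$.

For Einstein's equations we add two *radiation correctors* to the Cauchy data of $g_0$. One is computed backward from $t=+\infty$ and the other forward from $t=-\infty$. Both vanish on a ball and solve the linearized constraints.

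**The main difficulty.** Each corrector disturbs the cone assigned to the other. Since the equations are quasilinear, comparing the flow with the flat flow loses a derivative, and a direct iteration does not close. The light rays that pass far from the origin also make the problem noncompact. We show that the wave operators, although not close in norm to the identity, have small *commutators* with functions of $(s,\omega)$ (Proposition 4.1).

**Earlier work.** The closest result is due to Wang [19]. For small data and $n\ge4$, the radiation field of a vacuum spacetime can be prescribed at one null infinity. This controls one of the two cones, but leaves no freedom to control the other cone or the diamond. See also [4] for global solutions in higher dimensions and [10] for scattering near spacelike infinity. For semilinear equations, solutions with conditions on the radiation in both time directions were constructed in [5, 8]. To our knowledge, no non-flat, asymptotically Euclidean vacuum spacetime that is flat in both a past and a future light cone was previously known.

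Several ingredients are borrowed. Combining a forward and a backward solution is Russell's idea in control theory [18]; see [20, 21] for quasilinear equations on bounded domains. The use of commutators with a time operator goes back to Mourre [17]. Our right inverse for the constraints is built from the conic operators of Mao and Tao [16].

**Outline of this paper.** Section 2 contains the definitions and the precise statement. Section 3 treats the linear equation, and Section 4 proves the commutator estimate. The seed-to-solution map is constructed in Section 5, and Main Theorem 2 is derived in Section 6. Routine estimates are postponed to Appendix A.

## 2. The seed-to-solution map: definition and existence

### 2.1 The functional setup

Throughout, $n\ge5$ is odd, and
$$\rho=1+|t|+r,\qquad p=\frac{2n}{n-2},\qquad d=\frac{n-3}{2}.$$
We write $\partial$ for the spacetime gradient, $\nabla$ for the spatial gradient, $\Box=-\partial_t^2+\Delta$, and $\phi[t]=(\phi,\partial_t\phi)(t)$. The letter $Z$ denotes a translation, a rotation, a boost, or the scaling field $S=t\partial_t+x\cdot\nabla$, and $Z^I$ is a product of $|I|$ such fields. Tensors are treated componentwise.

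- **Solutions.** The space $\mathcal X^M$ has the norm
$$\|\phi\|_M=\sum_{|I|\le M}\sup_t\big(\|\partial Z^I\phi(t)\|_{L^2}+\|Z^I\phi(t)\|_{L^p}\big).$$
- **Cauchy data.** The space $H_b^{M,a}(\mathbb R^n)$ has the norm $\sum_{k\le M}\|\langle x\rangle^{a+k}\nabla^ku\|_{L^2}$. We set $\mathcal H^M=H_b^{M+1,-1}\times H_b^{M,0}$.
- **Sources.** The space $\mathcal Y^M$ has the norm
$$\|f\|_{\mathcal Y^M}=\sum_{|I|\le M}\int_{\mathbb R}\|Z^If(t)\|_{L^2}\,dt+[f]_M,\qquad [f]_M=\sum_{|I|\le M-1}\sup_{|t|\le1}\|\langle x\rangle Z^If(t)\|_{L^2}.$$

The decay $r^{-(n-2)/2}$ encoded in $\mathcal H^M$ is the analogue of the exponent $1/2$ in [14].

For $|J|\le M-(n+1)/2$, the Klainerman–Sobolev inequality [9, Section 6.4] gives the first bound below. The second follows by integrating radially from infinity:
$$|\partial Z^J\phi|\lesssim\rho^{-\frac{n-1}2}\langle|t|-r\rangle^{-\frac12}\|\phi\|_M,\qquad |Z^J\phi|\lesssim\rho^{-\frac{n-2}2}\|\phi\|_M.\tag{2.1}$$
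In particular, these quantities are $O(\rho^{-2})$ and $O(\rho^{-3/2})$, respectively.

### 2.2 The notion of spacetime seed data

To a Lorentzian metric $g$ we associate
$$\mathfrak g^{\mu\nu}=\sqrt{|\det g|}\,g^{\mu\nu}=\eta^{\mu\nu}+H^{\mu\nu},\qquad \Upsilon^\nu=\partial_\mu H^{\mu\nu}.$$
The tensor $H$ determines $g$, and the coordinates are wave coordinates if and only if $\Upsilon=0$.

**Definition 2.1.** Let $M\ge n+3$. A **dispersive solution of order $M$** is a Ricci-flat Lorentzian metric on $\mathbb R^{1+n}$ whose $t$-slices are spacelike and which satisfies $\Upsilon=0$ and $H\in\mathcal X^M$. A **spacetime seed data set** is a triple $(g_-,g_0,g_+)$ of dispersive solutions.

**Causal properties.** By (2.1), a dispersive solution takes its values in a compact set of metrics with spacelike slices. Causal curves therefore have bounded coordinate speed, and the slices are Cauchy hypersurfaces.

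Along an affinely parametrized causal geodesic, (2.1) gives $|\ddot x^\mu|\lesssim(1+|t|)^{-2}\dot t^{\,2}$. Hence $|\dot t|$ is bounded above and below, the geodesic is complete, and its velocity has limits as $t\to\pm\infty$. For a timelike geodesic these limits are timelike for $\eta$.

### 2.3 The existence theory

**Theorem 2.2** (Existence of the seed-to-solution map). *Let $N\ge n+4$ and $\delta\in(0,1]$. There exist $\epsilon_0,C>0$, depending only on $n,N,\delta$, with the following property. Let $(g_-,g_0,g_+)$ be a seed data set of order $N+1$, let $R\ge1$, and suppose that*
$$\Lambda:=\max\big(\|H_-\|_{N+1},\|H_0\|_{N+1},\|H_+\|_{N+1}\big)\le\epsilon_0R^{1/5}.$$
*Then there is a dispersive solution $g$ of order $N$ with the following properties.*

- **Localization property.** *One has $g=g_0$ in $\{|t|+r\le R\}$, and $g=g_\pm$ in $\{\pm t\ge r+(1+\delta)R\}$.*
- **Stability property.** *One has $\|H-H_0\|_N\le C\beta(R)$, where $\beta(R)$ is defined in (5.2). It satisfies $\beta(R)\le C\Lambda$ and tends to zero as $R\to\infty$ for fixed seed data.*

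Main Theorem 1 is a restatement of this result.

## 3. The reduced Einstein operator

### 3.1 Reduced equations and product estimates

The Landau–Lifshitz form of the Einstein tensor [11, §96], which is valid in every dimension, reads
$$2|\det g|\,G^{\mu\nu}=\mathfrak g^{\alpha\beta}\partial_\alpha\partial_\beta H^{\mu\nu}-Q_0^{\mu\nu}+\mathfrak g^{\mu\nu}\partial_\alpha\Upsilon^\alpha-\mathfrak g^{\mu\alpha}\partial_\alpha\Upsilon^\nu-\mathfrak g^{\nu\alpha}\partial_\alpha\Upsilon^\mu.\tag{3.1}$$
Here $Q_0$ is quadratic in $\partial H$, with coefficients smooth in $H$. Dividing the equation $\mathfrak g^{\alpha\beta}\partial_\alpha\partial_\beta H=Q_0$ by $1-H^{00}$, we obtain the **reduced equations**
$$P_{b(H)}H=Q(H),\qquad P_b:=\Box+b\cdot\nabla\partial=\Box+b^{i\alpha}\partial_i\partial_\alpha.\tag{3.2}$$
The function $b$ is smooth with $b(0)=0$, and $Q$ has the same structure as $Q_0$.

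Dispersive solutions satisfy (3.2). Conversely, if $H$ solves (3.2), then (3.1) and the Bianchi identity give a linear homogeneous system
$$\mathfrak g^{\alpha\beta}\partial_\alpha\partial_\beta\Upsilon=O(|\partial\Upsilon|),\tag{3.3}$$
and $g$ is Ricci-flat as soon as $\Upsilon\equiv0$.

All our corrections take place in the region $\Omega_R=\{\rho\ge R/4\}$, where we gain a negative power of $R$.

**Lemma 3.1** (Product estimates). *Let $M\ge n+3$ and $R\ge1/2$. The norms on the left-hand sides below are computed on $\Omega_R$. If $|J|,|K|\le M$ and $|J|+|K|\le M+1$, then*
$$\|Z^Ju\;\partial Z^K\phi\,(t)\|_{L^2}\lesssim(R+|t|)^{-6/5}\|u\|_M\|\phi\|_M.\tag{3.4}$$
*Moreover,*
$$\|u\,\partial^2\phi\|_{\mathcal Y^M}\lesssim R^{-1/5}\|u\|_M\|\phi\|_{M+1},\qquad [u\,\partial^2\phi]_M\lesssim R^{-1/5}\|u\|_M\|\phi\|_M.\tag{3.5}$$
*If $u,\tilde u$ are supported in $\Omega_R$ and $R^{-1/5}(\|u\|_M+\|\tilde u\|_M)$ is sufficiently small, then*
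$$\|b(u)-b(\tilde u)\|_M\lesssim\|u-\tilde u\|_M,\qquad \|Q(u)-Q(\tilde u)\|_{\mathcal Y^M}\lesssim R^{-1/5}\big(\|u\|_M+\|\tilde u\|_M\big)\|u-\tilde u\|_M.\tag{3.6}$$

The proof is given in Appendix A.

### 3.2 The translation representation

We recall the following theorem of Lax and Phillips [12, Chapter IV]. For a suitable constant $c_n$, the formula
$$\mathcal UF(t,x)=c_n\int_{S^{n-1}}(\partial_s^dF)(t-x\cdot\omega,\omega)\,d\omega\tag{3.7}$$
defines a unitary map from $L^2(\mathbb R\times S^{n-1})$ onto the space of finite-energy free waves, normed by $\|\partial\phi(0)\|_{L^2}$. Its inverse is given by $s$-derivatives of the Radon transforms of the Cauchy data.

We call $F$ the **state** of the wave and identify it with the Cauchy data at $t=0$. We write $\|F\|$ for its $L^2$ norm, and $\mathcal D=C_c^\infty(\mathbb R\times S^{n-1})$.

**Supports.** Since $d$ is an integer, (3.7) shows that for $a>0$
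$$\begin{aligned}F=0\text{ for }\pm s>a\quad&\Longrightarrow\quad\mathcal UF=0\text{ for }\pm t>r+a,\\ F=0\text{ for }|s|<a\quad&\Longrightarrow\quad\mathcal UF=0\text{ for }|t|+r<a.\end{aligned}\tag{3.8}$$
If the data of a free wave at time $t$ are supported in $\{r\le a\}$, then its state is supported in $\{|s-t|\le a\}$. If these data are also smooth, the state lies in $\mathcal D$.

**Vector fields.** Differentiating (3.7) gives $Z\,\mathcal UF=\mathcal U\hat ZF$. The operators $\hat Z$ associated with $\partial_t$, $\partial_j$ and $S$ are
$$\partial_s,\qquad-\omega_j\partial_s,\qquad s\partial_s-d.$$
Rotations act as rotations of the sphere. Boosts act as $\nabla^{S^{n-1}}_j-\omega_js\partial_s+c\,\omega_j$, for a constant $c$.

**Time-dependent states.** For a function $\phi$, let $\phi^\sharp(t)$ be the state of the free wave that has the Cauchy data $\phi[t]$ at time $t$. We write $\phi^\pm=\phi^\sharp(\pm\infty)$ for the limits in $L^2$, when they exist. Let $J_tf$ be the state of the free wave with data $(0,f)$ at time $t$, so that $\|J_tf\|=\|f\|_{L^2}$.

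**Lemma 3.2.** *For every $M\ge1$ one has*
$$\|F\|_{\mathcal H^M}\simeq\sum_{|I|\le M}\|\hat Z^IF\|,\qquad\|\phi[0]\|_{\mathcal H^M}\lesssim\|\phi\|_M,\tag{3.9}$$
$$\|(Z^I\phi)^\sharp(0)-\hat Z^I\phi^\sharp(0)\|\lesssim[\Box\phi]_M\qquad(|I|\le M),\tag{3.10}$$
$$\|\langle s\rangle^{1/2}J_tf\|\lesssim\|\rho^{1/2}f\|_{L^2}.\tag{3.11}$$

This is also proved in Appendix A.

### 3.3 Wave operators

**Proposition 3.3** (Linear theory). *Let $M\ge n+3$ and $R\ge1$. Let $b\in\mathcal X^M$ be supported in $\Omega_R$, with $\epsilon_b:=R^{-1/5}\|b\|_M$ sufficiently small. Given $\tau\in\{-\infty,0,+\infty\}$, $F\in\mathcal H^M$ and $f\in\mathcal Y^M$, there is a unique $\phi\in\mathcal X^M$ such that $P_b\phi=f$ and $\phi^\sharp(\tau)=F$. Both limits $\phi^\pm$ exist, and*
$$\|\phi\|_M+\|\phi^+\|_{\mathcal H^M}+\|\phi^-\|_{\mathcal H^M}\lesssim\|F\|_{\mathcal H^M}+\|f\|_{\mathcal Y^M}.\tag{3.12}$$
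*In particular, for $f=0$, the **wave operators** $W_\pm:\phi^\sharp(0)\mapsto\phi^\pm$ are isomorphisms of $\mathcal H^M$. The bounds on them and on their inverses are independent of $b$ and $R$.*

*Proof.* By (2.1), $\sup|b|+\int\|\partial b(t)\|_{L^\infty}dt\lesssim\epsilon_b$. The standard energy inequality therefore holds uniformly in time, which gives uniqueness. It also shows that the propagator $E(t,\tau):\phi^\sharp(\tau)\mapsto\phi^\sharp(t)$ of the homogeneous equation is uniformly bounded on $L^2$. Duhamel's formula reads
$$\phi^\sharp(t)=E(t,\tau)\phi^\sharp(\tau)-\int_\tau^tE(t,t')J_{t'}f(t')\,dt'.\tag{3.13}$$

By the approximation argument in Appendix A, we may assume that $b,f\in C_c^\infty(\mathbb R^{1+n})$ and $F\in\mathcal D$. Then $\phi-\mathcal UF$ is smooth and spatially compactly supported, and $\phi$ is a free wave for large $|t|$. All the norms are thus finite, and $(Z^I\phi)^\pm=\hat Z^I\phi^\pm$.

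The function $P_bZ^I\phi$ is a linear combination of terms $Z^Jf$ with $|J|\le|I|$, and of terms $Z^Jb\;\partial^2Z^K\phi$ with $|J|+|K|\le|I|$ and $|K|<|I|$. We apply (3.4) to these terms, and (3.10) and (3.5) at $t=0$. For $|I|\le M$ this gives
$$\|P_bZ^I\phi\|_{L^1_tL^2_x}+\|(Z^I\phi)^\sharp(0)-\hat Z^I\phi^\sharp(0)\|\lesssim\|f\|_{\mathcal Y^M}+\epsilon_b\|\phi\|_M.\tag{3.14}$$
Now apply (3.13) to $Z^I\phi$ and absorb the term $\epsilon_b\|\phi\|_M$. This proves (3.12). ∎

We record two consequences. First, for $b\in C_c^\infty$, (3.13) and (3.14) give
$$\|\hat Z^IW_\pm F-W_\pm\hat Z^IF\|\lesssim\epsilon_b\|F\|_{\mathcal H^M},\qquad|I|\le M.\tag{3.15}$$
Second, let $\phi,\tilde\phi$ be the solutions with the same $\tau,F,f$ and with coefficients $b,\tilde b$. Then $P_b(\phi-\tilde\phi)=(\tilde b-b)\cdot\nabla\partial\tilde\phi$, so that by (3.5)
$$\|\phi-\tilde\phi\|_M+\|\phi^\pm-\tilde\phi^\pm\|_{\mathcal H^M}\lesssim R^{-1/5}\|b-\tilde b\|_M\|\tilde\phi\|_{M+1}.\tag{3.16}$$

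## 4. Almost conservation of the retarded time

Let $\mathscr M$ be the algebra of smooth functions $m(s,\omega)$ that are independent of $s$ on a left half-line and on a right half-line. Set $m_R(s,\omega)=m(s/R,\omega)$. The form of the operators $\hat Z$ gives, for $R\ge1$,
$$\hat Z^I\,m_R=\sum_{|J|\le|I|}(m_{IJ})_R\,\hat Z^J,\tag{4.1}$$
where the $m_{IJ}$ are combinations, with bounded coefficients, of finitely many elements of $\mathscr M$ that do not depend on $R$. Hence $m_R$ is bounded on $\mathcal H^M$, uniformly in $R$.

**Proposition 4.1** (Commutator estimate). *Under the assumptions of Proposition 3.3, every $m\in\mathscr M$ satisfies*
$$\big\|[m_R,W_\pm]\big\|_{\mathcal H^M\to\mathcal H^M}\le C_m\,\epsilon_b,$$
*where $C_m$ is independent of $b$ and $R$.*

*Proof.* By Appendix A we may assume that $b\in C_c^\infty$. Then $E(t,\tau)$ maps $\mathcal D$ into itself, and $W_\pm=E(\pm t,0)$ for large $t$. Write $\epsilon=\epsilon_b$. Since $b$ is supported in $\Omega_R$, (2.1) gives
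$$\sup\rho|b|+\int_{\mathbb R}\big(\|Sb(t)\|_{L^\infty}+\|\rho^{1/2}\partial b(t)\|_{L^\infty}\big)\,dt\lesssim\epsilon.\tag{4.2}$$

**Step 1. A second propagator.** For $F\in\mathcal D$, consider the smooth free wave
$$\mathcal VF(t,x)=c_n\int_{S^{n-1}}(\partial_s^{d-1}F)(t-x\cdot\omega,\omega)\,d\omega,$$
which is defined because $d\ge1$. Its energy may be infinite, but direct differentiation gives
$$Z\,\mathcal VF=\mathcal U(zF)\qquad\text{for}\quad(Z,z)=(\partial_t,1),\quad(\partial_j,-\omega_j),\quad(S+d,\,s).\tag{4.3}$$

Let $\Psi$ solve $P_b\Psi=0$ with $\Psi[\tau]=(\mathcal VF)[\tau]$. The difference $\Psi-\mathcal VF$ is smooth and spatially compactly supported, so $G(t):=(\Psi-\mathcal VF)^\sharp(t)$ lies in $\mathcal D$. Define
$$\widetilde E(t,\tau)F=F+\partial_sG(t).$$
Since $\mathcal V\partial_s=\mathcal U$, we have $\Psi[t]=\big(\mathcal V\widetilde E(t,\tau)F\big)[t]$.

**Step 2. Intertwining relations.** Set $q=b\cdot\nabla\partial\Psi=\partial_t^2\Psi-\Delta\Psi$. For $(Z,z)$ as in (4.3), let $Z'$ be the vector field part of $Z$, and let $Z^0\in\{1,0,t\}$ be its $\partial_t$-component. Then
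$$(Z\Psi)^\sharp(t)=z\widetilde E(t,\tau)F+Z^0(t)\,J_tq(t),\qquad P_bZ\Psi=-(Z'b)\cdot\nabla\partial\Psi.$$
The energy inequality for the functions $\partial_j\Psi$ gives $\|\nabla\partial\Psi(t)\|_{L^2}\lesssim\|F\|$. Duhamel's formula for $Z\Psi$ reads
$$\begin{aligned}z\widetilde E(t,\tau)F-E(t,\tau)zF={}&-Z^0(t)J_tq(t)+Z^0(\tau)E(t,\tau)J_\tau q(\tau)\\&+\int_\tau^tE(t,t')J_{t'}\big((Z'b)\cdot\nabla\partial\Psi\big)\,dt'.\end{aligned}\tag{4.4}$$
By (4.2), the right-hand side has norm $O(\epsilon\|F\|)$. Hence, in the operator norm of $L^2$ and uniformly in $t,\tau$,
$$\|\widetilde E-E\|+\|\omega_j\widetilde E-E\omega_j\|+\|s\widetilde E-Es\|\lesssim\epsilon.\tag{4.5}$$
In particular,
$$\|[\omega_j,E]\|\lesssim\epsilon.\tag{4.6}$$

**Step 3. A weighted improvement.** Let $L^2_\vartheta$ be the space normed by $\|\langle s\rangle^\vartheta F\|$. By (4.5), $\widetilde E$ is uniformly bounded on $L^2_0$ and on $L^2_1$. By interpolation it is uniformly bounded on $L^2_{1/2}$.

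Let $\kappa$ be the supremum over $t,\tau$ of the norm of $E(t,\tau)$ on $L^2_{1/2}$. This number is finite. Indeed, $(E(t,\tau)-1)F$ is an integral of states $J_{t'}f$ with $f$ supported in $\operatorname{supp}b$, so it is supported in a fixed bounded interval of $s$.

Take $z=1$ in (4.4), and use (3.11) and (4.2). We obtain
$$\|\langle s\rangle^{1/2}(\widetilde E-E)F\|\lesssim(1+\kappa)\,\epsilon\,\|F\|.$$
Thus $\kappa\le C+C(1+\kappa)\epsilon$, so that $\kappa\lesssim1$ and
$$\|\langle s\rangle^{1/2}(\widetilde E-E)\|\lesssim\epsilon.\tag{4.7}$$

**Step 4. The estimate on $L^2$.** On $\mathcal D$ we have
$$[s,E]=(s\widetilde E-Es)-s(\widetilde E-E).$$
For $\lambda\ge1$, let $A_\lambda^\pm=(s\pm i\lambda)^{-1}$. These operators preserve $\mathcal D$ and satisfy $\|A^\pm_\lambda\|\le\lambda^{-1}$ and $\|A_\lambda^\pm\langle s\rangle^{1/2}\|\lesssim\lambda^{-1/2}$. By (4.5) and (4.7),
$$\|[A_\lambda^\pm,E]\|=\|A_\lambda^\pm[s,E]A_\lambda^\pm\|\lesssim\epsilon\,\lambda^{-3/2}.$$
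Now use the strongly convergent integral
$$\arctan(s/R)=\frac12\int_R^\infty(A_\lambda^++A_\lambda^-)\,d\lambda.$$
It gives $\|[\arctan(s/R),E]\|\lesssim\epsilon$.

Let $B=(\arctan(s/R),\omega_1,\dots,\omega_n)$, a family of commuting bounded self-adjoint operators. For $m\in\mathscr M$ we can write $m_R=\varphi(B)$, with $\varphi\in C_c^\infty(\mathbb R^{1+n})$ independent of $R$. Since $\|[e^{i\xi\cdot B},E]\|\le\|[\xi\cdot B,E]\|$, Fourier inversion and (4.6) give
$$\|[m_R,E]\|\lesssim\epsilon\int|\xi|\,|\hat\varphi(\xi)|\,d\xi.\tag{4.8}$$

**Step 5. Higher derivatives.** For $|I|\le M$, (4.1) and (3.15) give
$$\hat Z^I[m_R,W_\pm]F=\sum_{|J|\le|I|}[(m_{IJ})_R,W_\pm]\,\hat Z^JF+O_{L^2}\big(\epsilon\|F\|_{\mathcal H^M}\big).$$
The proposition follows from (4.8) and (3.9). ∎

## 5. Existence of the seed-to-solution map (Theorem 2.2)

### 5.1 The constraints

For symmetric tensor data $Y=(Y_0,Y_1)$, set
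$$(\mathcal AY)^\nu=Y_1^{0\nu}+\partial_iY_0^{i\nu},\qquad(\mathcal BY)^\nu=\Delta Y_0^{0\nu}+\partial_iY_1^{i\nu}.$$
These are the Cauchy data of the divergence of the free wave with data $Y$.

Let $\ell=(1,-\omega)$. Let $\Pi(\omega)$ be the Euclidean orthogonal projection onto the symmetric matrices $F$ such that $\ell_\mu F^{\mu\nu}=0$. Its entries are polynomials in $\omega$, so they belong to $\mathscr M$. We have
$$\partial_\mu\,\mathcal UF^{\mu\nu}=\partial_t\,\mathcal U(\ell_\mu F^{\mu\nu}),\tag{5.1}$$
and therefore $\mathcal A\Pi=\mathcal B\Pi=0$.

**Lemma 5.1.** *If $\partial_\mu H^{\mu\nu}=0$ and $H^\pm$ exists, then $\Pi H^\pm=H^\pm$.*

*Proof.* As $t\to\pm\infty$, the difference $H-\mathcal UH^\pm$ tends to zero in energy. By (5.1), $\|\partial_t\,\mathcal U(\ell_\mu H^{\pm\,\mu\nu})(t)\|_{L^2}$ tends to zero. By equipartition of energy for free waves, its square tends to $\frac12\|\ell_\mu H^{\pm\,\mu\nu}\|^2$. ∎

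**Lemma 5.2** (Right inverse preserving a ball). *Let $a\ge1/2$ and $M\ge1$. There is a linear operator $K$, defined on vector fields $c\in H_b^{M-1,1}$ that vanish for $r<a$, such that*
$$\mathcal AKc=0,\qquad\mathcal BKc=c,\qquad Kc=0\ \text{ for }r<a,\qquad\|Kc\|_{\mathcal H^M}\lesssim\|c\|_{H_b^{M-1,1}}.$$
*The operator does not depend on $M$, and the constant does not depend on $a$.*

*Proof.* Cover $S^{n-1}$ by finitely many caps $U_l$ of radius $\pi/8$. Use a subordinate partition of unity in $x/r$ to write $c=\sum_lc_l$. Choose $\varphi_l\in C_c^\infty(U_l)$ with integral one, and set
$$k_l^{ij}=\varphi_l(x/r)\,x^ix^jr^{-n},\qquad v_l^i=\partial_jk_l^{ij}=\varphi_l(x/r)\,x^ir^{-n}.$$
Then $\partial_iv_l^i$ is the Dirac mass at the origin. Define
$$\gamma^{ij}=-\sum_lk_l^{ij}*c_l^0,\qquad\pi^{ij}=\sum_l\big(v_l^i*c_l^j+v_l^j*c_l^i-\partial_hk_l^{ij}*c_l^h\big).$$
These satisfy $-\partial_i\partial_j\gamma^{ij}=c^0$ and $\partial_i\pi^{ij}=c^j$.

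Let $Kc=(Y_0,Y_1)$ have the components $Y_0^{ij}=\gamma^{ij}$, $Y_1^{ij}=\pi^{ij}$ and $Y_1^{0j}=Y_1^{j0}=-\partial_i\gamma^{ij}$, all the others being zero. Then $\mathcal AKc=0$ and $\mathcal BKc=c$. If $x$ and $y$ lie in the cone over $U_l$, then $|x+y|\ge|x|$, which gives the support property.

For the bound we use a result of [16, Section 3]. Convolution with a kernel that is homogeneous of degree $k-n$ and smooth away from the origin maps $H_b^{\sigma-k,\alpha+k}$ to $H_b^{\sigma,\alpha}$ whenever $0<k<n$ and $-n/2<\alpha<n/2-k$. We apply it with $(k,\alpha,\sigma)=(2,-1,M+1)$ and $(1,0,M)$. ∎

### 5.2 The iteration scheme

Set $\epsilon=\Lambda R^{-1/5}\le\epsilon_0$.

**Cutoffs.** Let $\zeta=\zeta_R$ be the dilate by $R$ of a fixed smooth function, with $\zeta=0$ for $|t|+r\le R/4$ and $\zeta=1$ for $|t|+r\ge R/2$. Set $\bar H=\zeta H_0$. Hölder's inequality gives $\|\bar H\|_{N+1}\lesssim\Lambda$. Let
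$$R_j=(1+j\delta/4)R\quad(j=1,2,3),\qquad\mathcal O=\{(1+\delta/4)|t|+r<R_1\}.$$
The closure of $\mathcal O$ contains $\{|t|+r\le R\}$.

Choose dilates $\chi_\pm(s)$ and $\theta_\pm(s)$ of fixed elements of $\mathscr M$ such that
$$\chi_\pm=\begin{cases}0,&\pm s\le R_1,\\1,&\pm s\ge R_2,\end{cases}\qquad\qquad\theta_\pm=\begin{cases}0,&\pm s\le R_2,\\1,&\pm s\ge R_3.\end{cases}$$

**Asymptotic states of the seed.** Let $H_*$ be any of $H_-,H_0,H_+$. Then
$$\Box(\zeta H_*)=\zeta\big(Q(H_*)-b(H_*)\cdot\nabla\partial H_*\big)+[\Box,\zeta]H_*.$$
In the first term we may replace $H_*$ by $\zeta_{R/2}H_*$, and Lemma 3.1 bounds its $\mathcal Y^N$ norm by $C\epsilon\Lambda$. The second term is supported in $\{|t|+r\le R\}$. Its $Z$-derivatives of order at most $N$ have $L^2_x$ norm $O(\Lambda/R)$, so its $\mathcal Y^N$ norm is $O(\Lambda)$.

By Proposition 3.3 with $b=0$, the states $H_*^\pm$ exist and have $\mathcal H^N$ norm $O(\Lambda)$. They do not depend on $R$. Define
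$$G_\pm=(H_\pm)^\pm-(H_0)^\pm,\qquad\beta=\beta(R)=\sum_\pm\|\theta_\pm G_\pm\|_{\mathcal H^N}.\tag{5.2}$$
By Lemma 5.1, $\Pi G_\pm=G_\pm$. By (4.1) and dominated convergence, $\beta\lesssim\Lambda$ and $\beta(R)\to0$ as $R\to\infty$.

**The equation for the perturbation.** We seek $H=H_0+w$ with $w=0$ in $\mathcal O$. For such $w$, set
$$b_w=b(\bar H+w),\qquad\mathcal F(w)=Q(\bar H+w)-Q(\bar H)-\big(b_w-b(\bar H)\big)\cdot\nabla\partial\bar H.$$
Since $\bar H=H_0$ outside $\mathcal O$, the reduced equations for $H$ are equivalent to
$$P_{b_w}w=\mathcal F(w).\tag{5.3}$$
For a solution of (5.3), the Cauchy data of $\Upsilon=\partial_\mu w^{\mu\nu}$ are $\mathcal Aw[0]$ and $\mathcal Bw[0]+\mathcal N(w)$, where
$$\mathcal N(w)^\nu=\big(b_w\cdot\nabla\partial w-\mathcal F(w)\big)^{0\nu}\big|_{t=0}.$$
Note that $\mathcal F(w)=0$ in $\mathcal O$, and that $\mathcal N(w)=0$ for $r<R_1$.

**The map.** For a constant $A\ge1$ to be chosen, let $\mathscr E$ be the set of triples $(w,a_+,a_-)$ such that
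$$w=0\text{ in }\mathcal O,\qquad\|w\|_N\le A\beta,\qquad a_\pm=\Pi a_\pm=\chi_\pm a_\pm,\qquad\|a_+\|_{\mathcal H^N}+\|a_-\|_{\mathcal H^N}\le2\beta.$$
Given such a triple, let $W_\pm$ be the wave operators of $P_{b_w}$. Define the **radiation correctors**
$$Y_\pm=\chi_\pm\Pi\,W_\pm^{-1}a_\pm.$$
The image $(w',a'_+,a'_-)$ is defined by
$$P_{b_w}w'=\mathcal F(w),\qquad w'[0]=Y_++Y_--K\mathcal N(w),\qquad a'_\pm=\theta_\pm G_\pm+\theta_\pm\Pi\big(a_\pm-(w')^\pm\big).\tag{5.4}$$

**Proposition 5.3.** *For a suitable $A$ and for $\epsilon_0$ sufficiently small, the map (5.4) has a fixed point in $\mathscr E$.*

*Proof.* Below, $M\in\{N-1,N\}$. The constants $C_A$ may depend on $A$, but $C_0$ does not, provided $\epsilon_0$ is small in terms of $A$. We write $a=(a_+,a_-)$.

**Step 1. Supports.** By (3.8) and Lemma 5.2, $w'[0]$ vanishes for $r<R_1$. The source $\mathcal F(w)$ vanishes in $\mathcal O$. The propagation speed of $P_{b_w}$ is at most $1+C_A\epsilon\le1+\delta/4$. Hence $w'=0$ in $\mathcal O$. Also $a'_\pm=\Pi a'_\pm=\chi_\pm a'_\pm$, because $\chi_\pm\theta_\pm=\theta_\pm$.

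**Step 2. Nonlinear terms.** The function $\bar H+w$ is supported in $\Omega_R$ and has $\mathcal X^N$ norm at most $C_A\Lambda$. Lemma 3.1 gives $\epsilon_{b_w}\le C_A\epsilon$ and
$$\|\mathcal F(w)-\mathcal F(\tilde w)\|_{\mathcal Y^M}+\|\mathcal N(w)-\mathcal N(\tilde w)\|_{H_b^{M-1,1}}\le C_A\epsilon\,\|w-\tilde w\|_M.\tag{5.5}$$
Here the extra derivative of $\bar H$ is used for $\mathcal F$, and the second inequality in (3.5) is used for $\mathcal N$.

Let $v$ solve $P_{b_w}v=\mathcal F(w)$ with $v[0]=-K\mathcal N(w)$. Since $\mathcal F(0)=0$ and $\mathcal N(0)=0$,
$$\|v\|_M+\|v^\pm\|_{\mathcal H^M}\le C_A\epsilon\,\|w\|_M.$$

**Step 3. The correctors do not interfere.** Using $\chi_+\Pi a_+=a_+$ and $\theta_+\chi_-=0$, we find
$$W_+Y_+-a_+=[W_+,\chi_+\Pi]\,W_+^{-1}a_+,\qquad\theta_+W_+Y_-=\theta_+[W_+,\chi_-\Pi]\,W_-^{-1}a_-.$$
The same identities hold with the signs exchanged. By Proposition 4.1, the linear operators
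$$\mathcal E_\pm a:=\theta_\pm\Pi\big(a_\pm-W_\pm Y_+-W_\pm Y_-\big)$$
have norm at most $C_A\epsilon$ on $\mathcal H^M$. This holds in particular at the top order $M=N$. Moreover,
$$a'_\pm=\theta_\pm G_\pm+\mathcal E_\pm a-\theta_\pm\Pi v^\pm.$$

**Step 4. Invariance and contraction.** Steps 2 and 3 give
$$\|a'\|_{\mathcal H^N}\le\beta+C_A\epsilon\beta,\qquad\|w'\|_N\le2C_0\beta+C_A\epsilon\beta.$$
With $A=2C_0+1$ and $\epsilon_0$ small, the map sends $\mathscr E$ into itself.

Now compare two triples. By (3.16), replacing $b_w$ by $b_{\tilde w}$ changes $W_\pm^{\pm1}$, for either sign of the exponent, by at most $CR^{-1/5}\|w-\tilde w\|_{N-1}$ as a map from $\mathcal H^N$ to $\mathcal H^{N-1}$. The same bound applies to the other solution operators. These operators act on quantities of size at most $C_A\Lambda$ at order $N$. Together with (5.5) and Step 3 at order $N-1$, this gives
$$\begin{aligned}\|w'-\tilde w'\|_{N-1}&\le C_0\|a-\tilde a\|_{\mathcal H^{N-1}}+C_A\epsilon\,\|w-\tilde w\|_{N-1},\\ \|a'-\tilde a'\|_{\mathcal H^{N-1}}&\le C_A\epsilon\,\big(\|a-\tilde a\|_{\mathcal H^{N-1}}+\|w-\tilde w\|_{N-1}\big).\end{aligned}$$
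The map is therefore a contraction for the distance $\|w-\tilde w\|_{N-1}+2C_0\|a-\tilde a\|_{\mathcal H^{N-1}}$. The set $\mathscr E$ is nonempty, and it is complete for this distance by weak lower semicontinuity of the norms of order $N$. ∎

### 5.3 The fixed point solves Einstein's equations

Let $(w,a_\pm)$ be the fixed point, and set $H=H_0+w$. Outside $\mathcal O$ we have $|H|\lesssim\Lambda R^{-3/2}\le\epsilon$. Thus $H$ defines a Lorentzian metric $g$ with spacelike slices. It solves (3.2), equals $g_0$ on the closure of $\mathcal O$, and satisfies $\|H-H_0\|_N\le A\beta$.

Since $\mathcal A\Pi=\mathcal B\Pi=0$, (5.4) gives
$$\mathcal Aw[0]=0,\qquad\mathcal Bw[0]+\mathcal N(w)=0.$$
So $\Upsilon$ has zero Cauchy data. By (3.3) it vanishes identically, and $g$ is a dispersive solution of order $N$.

On $\{\pm s\ge R_3\}$ we have $\theta_\pm=1$, and the last equation in (5.4) becomes $\Pi w^\pm=G_\pm$. By Lemma 5.1, $\Pi w^\pm=w^\pm$. Hence
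$$H^\pm=(H_\pm)^\pm\qquad\text{for }\pm s\ge R_3.\tag{5.6}$$

### 5.4 Exact localization in the cones

It remains to pass from (5.6) to equality of the metrics. We treat the future cone, the past cone being symmetric. Let $u=H-H_+$ and
$$D_t=\{r<\varrho(t)\},\qquad\varrho(t)=t-R_3-C_1\Lambda t^{-1/2}.$$
We consider only the times $t\ge R$ at which $\varrho(t)>0$. By (2.1), the propagation speed of $P_{b(H)}$ is at most $1+C\Lambda t^{-3/2}$. For $C_1$ large and $\epsilon_0$ small, $\varrho'$ exceeds this speed and $1\le\varrho'\le2$. Also $C_1\Lambda t^{-1/2}\le\delta R/4$.

Set $e(t)=\|\partial u(t)\|_{L^2(D_t)}$ and $e^*(t)=\sup_{t'\ge t}e(t')$. By (5.6) and (3.8), the free wave $\mathcal Uu^+$ vanishes on $D_t$. Since $u-\mathcal Uu^+$ tends to zero in energy, both $e(t)$ and $\|u(t)\|_{L^p(D_t)}$ tend to zero as $t\to+\infty$.

Let $\bar u(t)$ be the mean of $u(t,\cdot)$ over $D_t$, that is, the mean of $u(t,\varrho(t)y)$ over $|y|<1$. Then $|\bar u'|\lesssim\varrho^{-n/2}e$, and $\bar u\to0$ at infinity. Integrating from infinity gives $|\bar u|\lesssim\varrho^{1-n/2}e^*$. The Poincaré–Sobolev inequality then yields
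$$\|u(t)\|_{L^p(D_t)}\lesssim e^*(t).\tag{5.7}$$

Subtracting the reduced equations for $H$ and $H_+$ gives
$$|P_{b(H)}u|\lesssim\big(|\partial H|+|\partial H_+|\big)|\partial u|+\big(|\partial H|^2+|\partial H_+|^2+|\partial^2H_+|\big)|u|.$$
We bound the first coefficient in $L^\infty$ by (2.1), and the second in $L^n$ by (A.1) below. With (5.7) this gives
$$\|P_{b(H)}u\|_{L^2(D_t)}\lesssim\Lambda t^{-6/5}e^*(t).$$
The backward energy inequality in the region $\bigcup_t\{t\}\times D_t$ now yields
$$e^*(t)\lesssim\Lambda\int_t^\infty(t')^{-6/5}e^*(t')\,dt'\lesssim\epsilon\,e^*(t).$$
Hence $e^*=0$, and $u=0$ on every $D_t$ by (5.7). By continuity, $g=g_+$ in $\{t\ge r+(1+\delta)R\}$. This completes the proof of Theorem 2.2. ∎

## 6. The spacetime localization problem (Main Theorem 2)

### 6.1 Removing the tails

Apply Theorem 2.2 with $g_\pm=\eta$ and $\delta=1$, and let $R\to\infty$. The solutions obtained converge to $g_0$ in $\mathcal X^N$. By Section 2.2, every timelike geodesic has limiting coordinate speeds less than one. It therefore lies in $\{|t|>r+2R\}$ outside a compact parameter interval. This proves the first statement.

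### 6.2 Shielding an observer

**Step 1. Linear data in a thin shell.** Let $a=1-\delta/2$. Choose a nonzero $\varphi\in C_c^\infty(\{a<r<1\})$ and a nonzero constant algebraic Weyl tensor $\mathsf W$ on $\mathbb R^n$. The tensor
$$\pi_{ij}=\mathsf W_{ikjl}\,\partial_k\partial_l\varphi$$
is symmetric, trace-free and divergence-free, and its Fourier transform shows that it is nonzero.

Its curl $\partial_j\pi_{ik}-\partial_k\pi_{ij}$ is not identically zero, since otherwise $\pi$ would be harmonic with compact support. Let $Y=(0,\pi)$, with $\pi^{0\nu}=0$. Then $\mathcal AY=\mathcal BY=0$. At $t=0$, the linearized curvature components $R_{0ijk}$ of $\mathcal UY$ are a nonzero multiple of this curl.

**Step 2. A small dispersive solution.** For small $\lambda>0$, consider the map $H\mapsto H'$ defined by
$$P_{b(H)}H'=Q(H),\qquad H'[0]=\lambda Y-K\Big(\big(b(H)\cdot\nabla\partial H-Q(H)\big)^{0\nu}\big|_{t=0}\Big).$$
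We apply Lemma 3.1 and Proposition 3.3 with $R=1$, so that $\Omega_R$ is the whole spacetime. The map preserves the set of $H$ with $\|H\|_{N+1}\le C\lambda$ and $H[0]=0$ for $r<a$. By (3.16) it is a contraction in $\mathcal X^N$.

As in Section 5.3, its fixed point $H_0$ is a dispersive solution of order $N+1$. (The same iteration with fixed Cauchy data shows that all small vacuum data in wave gauge generate dispersive solutions.)

By (3.12) with $b=0$, we have $\|H_0-\lambda\,\mathcal UY\|_N\lesssim\lambda^2$. For $\lambda$ small, the curvature of $g_0$ is therefore nonzero at some point of $\{t=0,\ r<1\}$. The propagation speed is $1+O(\lambda)$, so $H_0=0$ in $\{|t|+r\le1-\delta\}$.

**Step 3. Gluing.** Apply Theorem 2.2 to the seed data set $(\eta,g_0,\eta)$ with $R=1$. The resulting solution equals $g_0$ in $\{|t|+r\le1\}$ and equals $\eta$ in $\{|t|\ge r+1+\delta\}$. This proves the second statement. ∎

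**Remark 6.1** (Heuristic observations on the dimension). The parity of $n$ enters through the translation representation and (3.8). For $n=3$, the quantity $\|\partial H(t)\|_{L^\infty}$ is not integrable in time. In addition, the ADM mass shifts the retarded time of a light ray by the logarithm of its impact parameter. We therefore do not expect Proposition 4.1 to hold as stated in that dimension.

## Appendix A. Technical arguments on the reduced operator (Section 3)

We use the standard pointwise inequality $\langle|t|-r\rangle^k|\partial^k\psi|\lesssim\sum_{|I|\le k}|Z^I\psi|$. For $|t|\le1$, the weight is comparable to $\langle x\rangle^k$.

**Proof of Lemma 3.1.** On $\Omega_R$ one has $\rho\gtrsim R+|t|$. In (3.4), one of $|J|,|K|$ is at most $(M+1)/2\le M-(n+1)/2$.

If it is $|J|$, we bound $Z^Ju$ in $L^\infty$ by (2.1). If it is $|K|$, we bound $Z^Ju$ in $L^p$ and use
$$\|\partial Z^K\phi\|_{L^n}\le\|\partial Z^K\phi\|_{L^2}^{2/n}\,\|\partial Z^K\phi\|_{L^\infty}^{1-2/n}\lesssim(R+|t|)^{-\frac{(n-1)(n-2)}{2n}}\|\phi\|_M.\tag{A.1}$$
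The exponent $(n-1)(n-2)/(2n)$ is at least $6/5$ for $n\ge5$. This proves (3.4).

For (3.5), expand $Z^I(u\,\partial^2\phi)$ and integrate (3.4) in time. The only terms not covered are those in which $\phi$ carries $M+1$ vector fields and $u$ carries none, and there we bound $u$ in $L^\infty$. In the seminorm $[\,\cdot\,]_M$, the weight $\langle x\rangle$ converts one derivative into a vector field, so only $\|\phi\|_M$ appears.

For (3.6), the smallness assumption and (2.1) give a small pointwise bound on $u$, on $\tilde u$, and on their low-order derivatives. Expand the differences by the fundamental theorem of calculus and the chain rule. Each resulting term is linear in $u-\tilde u$, and has at most one factor that carries more than $(M+1)/2$ vector fields.

Terms with a single factor occur only for $b$ and are estimated directly. In every other term, we estimate the factor of highest order together with a second factor by (3.4), one of the two being a gradient. The remaining factors are bounded in $L^\infty$ by (2.1). The seminorm $[\,\cdot\,]_M$ is treated as above, and the $L^p$ part of $\|\cdot\|_M$ follows from Sobolev's inequality. ∎

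**Proof of Lemma 3.2.** The pointwise inequality above and Hardy's inequality bound the $\mathcal H^M$ norm of $\phi[0]$ by $\sum_{|I|\le M}\|\partial Z^I\phi(0)\|_{L^2}$.

Conversely, at $t=0$, $\partial Z^I\phi$ is a sum of terms $P_\alpha(x)\,\partial^\alpha\partial\phi$, where $P_\alpha$ is a polynomial and $\deg P_\alpha\le|\alpha|\le|I|$. For a free wave we replace $\partial_t^2$ by $\Delta$ and obtain (3.9).

Apply the same expansion to $\psi=\phi-\mathcal U\phi^\sharp(0)$, which has zero Cauchy data. At $t=0$, $\partial^\alpha\partial\psi$ is a linear combination of derivatives of $\Box\phi$ of order $|\alpha|-1$. This gives (3.10).

By (3.7), the Fourier transform of $J_0f$ in $s$ is a constant multiple of $\sigma^{(n-1)/2}\hat f(-\sigma\omega)$. Differentiating in $\sigma$ and using Hardy's inequality gives $\|sJ_0f\|\lesssim\|rf\|_{L^2}$. Since $J_tf$ is the translate of $J_0f$ by $t$, we obtain $\|\langle s\rangle J_tf\|\lesssim\|\rho f\|_{L^2}$. Interpolation with $\|J_tf\|=\|f\|_{L^2}$ gives (3.11). ∎

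**Reduction to test functions.** Let $\psi\in C_c^\infty(\mathbb R^{1+n})$ equal one near the origin, and let $j_k$ be standard mollifiers at small scales tending to zero. Set $b_k=j_k*(\psi(\cdot/k)\,b)$, and define $f_k$ in the same way.

The functions $Z^I\psi(\cdot/k)$ are bounded, and their gradients are $O(1/k)$ and supported in $\{\rho\lesssim k\}$. By Hölder's inequality, the cutoff is uniformly bounded on $\mathcal X^M$. If $Z_1$ denotes the linear part of $Z$, then
$$Z(j_k*u)=j_k*Zu+\big(Z_1j_k+(\operatorname{div}Z)j_k\big)*u,$$
and the kernel in the last term has an $L^1$ norm independent of $k$. Hence $\|b_k\|_M\lesssim\|b\|_M$, and $b_k$ is supported in $\Omega_{R/2}$.

In the same way, the parts of $\|f_k\|_{\mathcal Y^M}$ used in the proof of Proposition 3.3, namely the time integral and the value at $t=0$, are bounded by $C\|f\|_{\mathcal Y^M}$. Moreover $f_k\to f$ in $L^1_tL^2_x$, and $b_k\to b$ in $L^1_tL^\infty_x$ by (2.1). Finally, we approximate $F$ in $\mathcal H^M$ by states of $C_c^\infty$ data, which lie in $\mathcal D$.

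The corresponding solutions $\phi_k$ are bounded in $\mathcal X^M$, and
$$P_{b_k}(\phi_k-\phi_l)=f_k-f_l+(b_l-b_k)\cdot\nabla\partial\phi_l.$$
By the energy inequality, $\phi_k^\sharp(t)$ converges in $L^2$, uniformly for $t\in[-\infty,+\infty]$. The limit is the desired solution, and the wave operators converge strongly in $L^2$. The bounds in Propositions 3.3 and 4.1 pass to the limit by weak lower semicontinuity. ∎
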